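# Exact multi-component breathers with small tails of the modified Benjamin-Bona-Mahony equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-component breathers of the regularized modified Benjamin-Bona-Mahony (MBBM) equation are constructed rigorously. For every $N$, bound states of $N$ envelope solitons of amplitude $\varepsilon$ are continued to exact solutions, defined on the whole plane and periodic in a moving frame. These solutions differ from an explicit pulse by $O(\varepsilon^2)$ uniformly in space and time, and their tails have root-mean-square size $O(\varepsilon^3)$. For $N=2$ the pulse oscillates with the sum and difference of two frequencies. Finite-energy solutions are obtained which follow the pulse for times $o(\varepsilon^{-5})$, far beyond the time scale $\varepsilon^{-2}$ of the envelope equation.

## I. Introduction

A breather is a localized wave whose shape repeats periodically as it travels. At small amplitude, a one-component breather is a carrier wave modulated by a soliton of the nonlinear Schrödinger equation (NSE). Several such waves can bind into a multi-component breather, whose shape then beats at the differences of their frequencies. In integrable models these objects have closed formulas. Elsewhere they are usually derived by the perturbative reduction method (PRM), which does not show that the original equation has such a solution.

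Two equations are known under the name MBBM:
$$u_t+Cu_z+\beta u_{zzz}+au^2u_z=0,\tag{1}$$
$$u_t+Cu_z+\beta u_{zzt}+au^2u_z=0.\tag{2}$$
Adamashvili applied a generalized PRM to Eq. (1) in Ref. [1] and to Eq. (2) in Ref. [2]. In both cases he obtained a formal two-component breather with sum and difference frequencies.

Eq. (1) is the modified Korteweg-de Vries equation in a moving frame, so its exact breathers and multi-breathers follow from inverse scattering [3,4]. No such method is known for Eq. (2). We take $\beta<0$ and $aC>0$, the case in which Ref. [2] predicts a bright vector breather. After rescaling,
$$u_t-u_{zzt}+(u+u^3)_z=0,\qquad \omega(\kappa)=\frac{\kappa}{1+\kappa^2},\tag{3}$$
where $\omega$ is the dispersion law. Eq. (3) also covers every small regularization $-\delta u_{zzt}$, $\delta>0$, of the focusing Eq. (1), through the shift $z\to z+\beta t/\delta$.

The standard justification of the NSE for cubic equations holds for times $O(\varepsilon^{-2})$ [5], that is, for a bounded number of beats. Exact breathers with small tails were constructed for nonlinear wave equations in Refs. [6-9]. Travelling breathers of the quadratic BBM equation were computed in Ref. [10]. In those constructions the envelope is a single soliton, and the resonant linear waves are separated from the pulse by a spectral gap. A bound state has no such gap. Its harmonics are spaced by $O(\varepsilon^2)$, and infinitely many of them meet the continuous spectrum already in the NSE.

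The purpose of this work is to prove that multi-component breathers of Eq. (3) exist nevertheless, for all $z$ and $t$. To our knowledge no such result has been published for any $N\ge2$. From Refs. [6,7] we take the idea of confining the tails by a quantity conserved in the spatial direction. We also use Kodama's removal of first-order corrections to the NSE [11] and Kaup's completeness theorem [12]. The ingredient specific to Eq. (3) is a flux that is positive on all resonant waves when the carrier wavenumber satisfies $0<k<1$.

Section II gives the pulse and its PRM corrections. Section III continues it to an exact solution (Theorem 1), and Section IV treats solutions of finite energy (Theorem 2). Section V compares the results with Ref. [1]. Two properties of the NSE are proved in the Appendix.

## II. Multi-component breather and the PRM

Let $k$ lie in a fixed compact interval $I\subset(0,1)$. Define the positive numbers
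$$c=\omega'(k),\quad \nu_*=\omega(k)-ck,\quad d=-\tfrac12\omega''(k)=\frac{k(3-k^2)}{(1+k^2)^3},\quad \alpha=\sqrt{\frac{2d}{3\omega(k)}},\tag{4}$$
and the variables
$$y=z-ct,\qquad Y=\varepsilon y,\qquad s=-d\varepsilon^2t,\qquad \theta=kz-\omega(k)t=ky-\nu_*t .$$
The NSE
$$iq_s+q_{YY}+2|q|^2q=0\tag{5}$$
has, for $0<\mu_1<\dots<\mu_N$, the bound state [13-15]
$$q=\mathbf 1^T(K+EK\bar E)^{-1}E\,\mathbf 1,\qquad K_{jl}=\frac1{\mu_j+\bar\mu_l},\qquad E=\operatorname{diag}\big(e^{\mu_jY+i\mu_j^2s}\big),\tag{6}$$
where $\mathbf 1=(1,\dots,1)^T$. We assume that, for some $\Delta>0$,
$$\mu_j^2-\mu_1^2\in\Delta\mathbb Z\quad(j=1,\dots,N),\qquad \mu_1^2\notin\Delta\mathbb Z .\tag{7}$$
Such parameters are dense, since each $\mu_j^2$ may be any odd multiple of $\Delta/2$. For $N=2$ one can take $\Delta=\mu_2^2-\mu_1^2$, and only a discrete set of ratios $\mu_1/\mu_2$ is excluded.

The $N$-component pulse is
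$$u_0=\varepsilon W_0,\qquad W_0=\alpha qe^{i\theta}+\text{c.c.}\tag{8}$$
For $N=2$ it reads
$$u_0=2\alpha\varepsilon(\mu_2^2-\mu_1^2)\,\frac{\mu_2\cosh\mu_1Y\,\cos[kz-(\omega_c+\Omega)t]-\mu_1\cosh\mu_2Y\,\cos[kz-(\omega_c-\Omega)t]}{(\mu_1^2+\mu_2^2)\cosh\mu_1Y\cosh\mu_2Y-2\mu_1\mu_2(\sinh\mu_1Y\sinh\mu_2Y+\cos2\Omega t)},\tag{9}$$
with $\omega_c\pm\Omega=\omega(k)+d\varepsilon^2\mu_{2,1}^2$.

We lock the carrier to the beats by requiring
$$\frac{\nu_*}{d\varepsilon^2}+\mu_1^2\in\Delta\left(\mathbb Z+\tfrac12\right).\tag{10}$$
Here $\nu_*/d=2k^2(1+k^2)/(3-k^2)$ is increasing in $k$. Thus (10) selects a sequence $\varepsilon\to0$ for each $k$, and an $O(\varepsilon^2)$-dense set of $k$ for each small $\varepsilon$. We assume (7) and (10) throughout. Constants in $\lesssim$ depend only on $\mu_j$, $\Delta$ and $I$.

Put $\lambda_n=\mu_1^2+n\Delta$, so that $|\lambda_n|\gtrsim1+|n|$. Let $\mathcal E$ be the real vector space of smooth functions
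$$B=\sum_nB_n(Y)e^{i\lambda_ns},\qquad B(-Y,-s)=\overline{B(Y,s)},$$
which decay exponentially in $Y$ with all their derivatives. Then $q\in\mathcal E$ (see the Appendix).

We call a real function $W(Y,s)$ *symmetric* if
$$W(-Y,-s)=W(Y,s),\qquad W(Y,s+2\pi/\Delta)=-W(Y,s).$$
By (10), $Be^{i\theta}+\text{c.c.}$ is symmetric for $B\in\mathcal E$. A symmetric function has the expansion $\sum_\nu W_\nu(Y)e^{-i\nu t}$, where $\nu$ runs over
$$\nu_n=\nu_*+d\varepsilon^2\lambda_n,\qquad n\in\mathbb Z .$$
This set is invariant under $\nu\to-\nu$ and contains neither $0$ nor $\pm\nu_*$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$ for the normalized inner product and $L^p$ norm over a period in $s$, at fixed $Y$.

Let $D=-i\partial_Y$, $D_s=-i\partial_s$ and $\Lambda(\kappa)=\omega(\kappa)-c\kappa$. For $u=\varepsilon W$, Eq. (3) becomes
$$PW=\varepsilon^3D(W^3),\qquad (PW)_\nu=P_\nu(\varepsilon D)W_\nu,\qquad P_\nu(\kappa)=(1+\kappa^2)\big(\nu-\Lambda(\kappa)\big).\tag{11}$$
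Each $P_\nu$ is a cubic polynomial. The linearization of Eq. (5) is the real-linear operator
$$\mathcal L=D_s+D^2-V,\qquad VB=4|q|^2B+2q^2\bar B .\tag{12}$$

**Lemma 1.** There are $\gamma>0$ and smooth symmetric functions $W_a$, $R$ such that $PW_a=\varepsilon^3D(W_a^3-R)$ and
$$|W_a-W_0|+\varepsilon|\partial_Y(W_a-W_0)|\lesssim\varepsilon e^{-\gamma|Y|},\qquad |R|\lesssim\varepsilon^2e^{-\gamma|Y|}.$$

*Proof.* Set $W_a=\varepsilon D\Psi+\text{c.c.}$ and $R=W_a^3-(\varepsilon^{-2}P\Psi+\text{c.c.})$, where
$$\Psi=\frac\alpha k(q+\varepsilon q_1)e^{i\theta}+\varepsilon^2(q_2+\varepsilon q_3)e^{3i\theta}.$$
The required equation then holds identically, because $iP$ and $iD$ are real operators.

Since $\Lambda(k)=\nu_*$, $\Lambda'(k)=0$ and $\Lambda''(k)=-2d$, the operator $\varepsilon^{-2}P$ acts on the coefficient of $e^{i\theta}$ as
$$d(1+k^2)\big[D_s+D^2+\varepsilon(c_1DD_s+c_2D^3)+O(\varepsilon^2)\big],$$
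with real $c_1,c_2$. The coefficient of $e^{i\theta}$ in $W_a^3$ is
$$3\alpha^3\left[|q|^2q+\tfrac\varepsilon2V(q_1+k^{-1}Dq)\right]+O(\varepsilon^2).$$
By (4) and (5), the terms of order $\varepsilon^0$ cancel in $R$. Those of order $\varepsilon$ cancel if
$$\mathcal Lq_1=k^{-1}VDq-c_1DD_sq-c_2D^3q .$$
By (5), the right side is a real linear combination of $iq_{YYY}$, $i|q|^2q_Y$ and $iq^2\bar q_Y$. Lemma A1 provides a solution $q_1\in\mathcal E$.

The terms of orders $\varepsilon^0$ and $\varepsilon$ at $e^{3i\theta}$ determine $q_2$ and $q_3$ algebraically, since $P_{3\nu_*}(3k)=24k^3/(1+k^2)\neq0$. All other terms of $R$ are $O(\varepsilon^2)$ and decay exponentially, as do their derivatives. Every step preserves the symmetry. ∎

## III. Exact multi-component breather

We seek $W=W_a+v$. By Lemma 1, the correction must satisfy
$$Pv=\varepsilon^3DF,\qquad F=3W_a^2v+R+3W_av^2+v^3.\tag{13}$$

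### A. Spatial modes

For a root $\kappa$ of $P_\nu$, put
$$p=\frac1{1+\kappa^2},\qquad p_0=\frac1{1+k^2},\qquad h=p_0-\frac12 .$$
The assumption $k<1$ gives $h>0$. From $\omega'(\kappa)=2p^2-p$ and $\nu=\kappa(p-c)$ we find
$$\Lambda'(\kappa)=2(p-p_0)(p+h),\qquad \nu^2=\frac{(1-p)(p-c)^2}{p}=\nu_*^2-\frac{(p-p_0)^2(p-4h^2)}p .\tag{14}$$
The expression for $\nu^2$ is negative at $p=-h$. Since $\nu$ is real, $p$ stays outside a fixed disc about $-h$, and so $|p+h|\gtrsim1+|p|$. Also $p\ne p_0$, because $\nu^2\neq\nu_*^2$. Hence the three roots are simple.

All roots are real for $|\nu|<\nu_*$, and there is one conjugate pair for $|\nu|>\nu_*$. The imaginary parts of this pair are of order $(|\nu|-\nu_*)^{1/2}$ near $|\nu|=\nu_*$, and tend to $\pm1$ as $|\nu|\to\infty$. After decreasing $\gamma$, every nonreal root therefore satisfies $|\operatorname{Im}\kappa|\ge\gamma\varepsilon$.

To each pair $(\nu,\kappa)$ we attach
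$$r=\frac{\kappa}{P_\nu'(\kappa)},\qquad m=\nu-\frac{\nu_*}k\kappa=\kappa(p-p_0),\qquad e=-\frac mr=\frac{2(p-p_0)^2(p+h)}p .\tag{15}$$
Note that **$e>0$ for every real root**. The product $mr=-(1-p)/(2(p+h))$ is bounded. With the weight $\rho=|e|^{1/2}/\varepsilon$, Eqs. (14) and (15) give
$$\varepsilon|r|\lesssim\rho^{-1},\qquad |m|\lesssim\varepsilon\rho,\qquad \rho^2\gtrsim\varepsilon^{-2}|\nu^2-\nu_*^2|,\qquad |\kappa|\lesssim\rho .\tag{16}$$
In particular, $\rho^2\gtrsim1+|n|$ for $\nu=\pm\nu_n$ with $\nu_n>0$, and $\rho\gtrsim|\nu|/\varepsilon$ for $|\nu|\geq2\nu_*$. Summing over all modes,
$$\sum\rho^{-3}\lesssim1,\qquad \sum\rho^{-2}\lesssim|\ln\varepsilon|.$$

By partial fractions, $\xi/P_\nu(\xi)=\sum_\kappa r/(\xi-\kappa)$, and $\sum_\kappa r=0$. Thus $Pv=\varepsilon^3DF$ holds whenever
$$v_\nu=\sum_\kappa A_{\nu\kappa},\qquad A_{\nu\kappa}'=\frac{i\kappa}\varepsilon A_{\nu\kappa}+i\varepsilon rF_\nu ,\tag{17}$$
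and in that case $\varepsilon Dv_\nu=\sum_\kappa\kappa A_{\nu\kappa}$.

Define $|A|^2=\sum\rho^2|A_{\nu\kappa}|^2$. Let $A^c$ and $A^h$ be the parts of $A$ with real and nonreal $\kappa$. The Hausdorff-Young and Hölder inequalities yield
$$\|v\|_6+\|\varepsilon v_Y\|_2\lesssim|A|,\qquad \|v\|_\infty\lesssim|\ln\varepsilon|^{1/2}|A| .\tag{18}$$

We use two solution operators $F\mapsto v$ for Eq. (17). The first, $G$, is given by
$$A_{\nu\kappa}(Y)=i\varepsilon r\int_{Y_0}^Ye^{i\kappa(Y-Y')/\varepsilon}F_\nu(Y')\,dY',$$
with $Y_0=\mp\infty$ if $\pm\operatorname{Im}\kappa>0$, and $Y_0=0$ if $\kappa$ is real. The second, $G_\eta$, acts on integrable $F$ and depends on a real number $\eta$. It agrees with $G$ on nonreal roots. On real roots it is convolution with
$$\varepsilon\left(\tfrac i2r\operatorname{sgn}Y+\eta|r|\right)e^{i\kappa Y/\varepsilon}.$$

Both operators preserve symmetric functions, since $(\nu,\kappa,r)\to(\nu,\bar\kappa,\bar r)$ and $(\nu,\kappa,r)\to(-\nu,-\bar\kappa,-\bar r)$ permute the modes. By (16) and Minkowski's inequality,
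$$|A^h(Y)|\lesssim\int e^{-\gamma|Y-Y'|}\|F(Y')\|_2\,dY',\qquad |A^c(Y)|\lesssim\int_J\|F(Y')\|_2\,dY'.\tag{19}$$
Here $J$ is the interval between $0$ and $Y$ for $G$, and $J=\mathbb R$ for $G_\eta$.

### B. The linearized equation

Let $\mathcal X$ be the space of symmetric functions with $\|v\|_{\mathcal X}^2=\int e^{-2\gamma|Y|}\|v\|_2^2\,dY<\infty$. Put $\mathcal Kv=G_\eta(3W_a^2v)$.

**Lemma 2.** There is a real $\eta$ such that $1-\mathcal K$ has a uniformly bounded inverse on $\mathcal X$ for small $\varepsilon$.

*Proof.* The function $F=3W_a^2v$ satisfies $\int e^{2\gamma|Y|}\|F\|_2^2\,dY\lesssim\|v\|_{\mathcal X}^2$. On each harmonic, $G_\eta$ has a kernel bounded by a multiple of $\max_\kappa\rho^{-1}$. It is therefore Hilbert-Schmidt between these two weighted spaces, with norm tending to zero as $|\nu|\to\infty$. So $\mathcal K$ is compact, and a uniform lower bound for $1-\mathcal K$ suffices.

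*The limit operator.* Fix $n$, put $\sigma_n=|\lambda_n|^{1/2}$, and let $\varepsilon\to0$. Two roots of $P_{\nu_n}$ are $k\pm\varepsilon\sqrt{-\lambda_n}+O(\varepsilon^2)$. For them,
$$\varepsilon r=\pm\frac{\omega(k)}{2d\sqrt{-\lambda_n}}+O(\varepsilon),$$
while $\varepsilon r=O(\varepsilon)$ for the third root. Hence $(d/\omega(k))\,e^{-ikY/\varepsilon}$ times the kernel of $G_\eta$ at $\nu_n$ converges, boundedly and pointwise, to
$$g_n(Y)=\begin{cases}\dfrac{e^{-\sigma_n|Y|}}{2\sigma_n},&\lambda_n>0,\\[2mm] -\dfrac{\sin\sigma_n|Y|}{2\sigma_n}+\eta\dfrac{\cos\sigma_nY}{\sigma_n},&\lambda_n<0 .\end{cases}\tag{20}$$
These kernels define a right inverse $\mathcal G_\eta=\mathcal G_0+\eta\mathcal S$ of $D_s+D^2$. As above, $\mathcal G_\eta V$ is compact on the closure of $\mathcal E$ in the norm of $\mathcal X$. We show that $1-\mathcal G_\eta V$ is invertible there for small $\eta\ne0$.

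Write $(F,B)=\operatorname{Re}\sum_n\int\bar F_nB_n\,dY$. The operators $V$ and $\mathcal G_0$ are symmetric for this pairing, and
$$(F,\mathcal SF)=\sum_{\lambda_n<0}\frac1{2\sigma_n}\sum_\pm\left|\int e^{\pm i\sigma_nY}F_n\,dY\right|^2 .$$
Let $Z=\ker(1-\mathcal G_0V)$, and suppose that $B\in Z$ has $(VB,\mathcal SVB)=0$. Then all these integrals vanish for $F=VB$. For $\lambda_n<0$ and $\pm Y>0$, it follows that $B_n(Y)$ is an integral of $F_n$ from $Y$ to $\pm\infty$ only. Thus $B$ decays exponentially.

Since $|g_n|\lesssim|\lambda_n|^{-1/2}$, each use of $B=\mathcal G_0VB$ gains half a derivative in $s$, with exponential decay. The equation $\mathcal LB=0$ then supplies the derivatives in $Y$. So $B\in\mathcal E$, and $B=0$ by Lemma A2.

The form $(VB,\mathcal SVB)$ is therefore positive definite on $Z$. By symmetry, the range of $1-\mathcal G_0V$ is orthogonal to $VZ$, and its codimension is $\dim Z$. Hence $\mathcal SV$ maps $Z$ isomorphically onto a complement of this range. The Schur complement of $1-\mathcal G_0V-\eta\mathcal SV$ on $Z$ is thus $\eta$ times an invertible matrix, plus $O(\eta^2)$. This proves invertibility for small $\eta\neq0$, and we fix such an $\eta$.

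*Passage to the limit.* Suppose that, along a sequence, $\varepsilon\to0$, $k$ converges, $\|v\|_{\mathcal X}=1$ and $v-\mathcal Kv\to0$. By (16), the harmonics $\pm\nu_n$ with $\nu_n>0$ and $|n|>n_0$ contribute $O(n_0^{-1/2})$ to $\mathcal Kv$.

For fixed $n$, the kernels converge to (20) in Hilbert-Schmidt norm. Along a diagonal subsequence, $e^{-ikY/\varepsilon}v_{\nu_n}$ therefore converges strongly to some $B_n$. It follows that
$$v-(Be^{i\theta}+\text{c.c.})\to0\quad\text{in }\mathcal X,\qquad B=\sum B_ne^{i\lambda_ns}\neq0 .$$

The coefficient of $e^{i\theta}$ in $3W_0^2(Be^{i\theta}+\text{c.c.})$ is $(d/\omega(k))VB$. The terms with $e^{-i\theta}$ and $e^{\pm3i\theta}$ contribute nothing to the harmonic $\nu_n$ in the limit, because they enter through Fourier coefficients of fixed $L^2$ functions at indices tending to infinity. We obtain $B=\mathcal G_\eta VB$, a contradiction. ∎

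### C. The flux

Consider the real quadratic form
$$Q=\varepsilon^{-2}\sum_{\nu,\kappa}e\,A_{\nu\kappa}\overline{A_{\nu\bar\kappa}} .$$
Since $e>0$ on real roots,
$$|A^c|^2-|A^h|^2\le Q\le|A|^2 .\tag{21}$$

**Lemma 3.** Let $A$ solve (17) with $F=v^3+g$, where $A$ and $g$ are continuous in the norms $|\cdot|$ and $\|\cdot\|_2$. Then
$$\left|\frac d{dY}\Big(Q+\frac{\nu_*}{2k}\|v\|_4^4\Big)\right|\lesssim\|g\|_2\,|A| .$$

*Proof.* Eq. (17) gives
$$(A_{\nu\kappa}\overline{A_{\nu\bar\kappa}})'=i\varepsilon r\,(F_\nu\overline{A_{\nu\bar\kappa}}-\bar F_\nu A_{\nu\kappa}).$$
Multiply by $e/\varepsilon^2$, use $er=-m$, and sum. The result is
$$Q'=-\frac2\varepsilon\langle F,w\rangle,\qquad w_\nu=-i\sum_\kappa mA_{\nu\kappa}.$$
By (16), $\|w\|_2\lesssim\varepsilon|A|$, so the sums converge absolutely.

By (15), $w=v_t+(\nu_*/k)\varepsilon v_Y$, with $v_t$ taken at fixed $Y$. For fixed $\varepsilon$, the function $v$ is continuous in $H^1$ and continuously differentiable in $L^2$ of the period. Therefore
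$$\langle v^3,w\rangle=\frac{\nu_*\varepsilon}{4k}\frac d{dY}\|v\|_4^4 .$$
The remaining term $-2\varepsilon^{-1}\langle g,w\rangle$ has the stated bound. ∎

### D. The nonlinear equation

Let $M$ be a large constant, to be fixed below, and take $\varepsilon$ small in terms of $M$. Implied constants in this subsection are independent of $M$. Choose a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\mathcal N(v)=\chi\!\left(\frac{\|v\|_6}{M\varepsilon^2}\right)(3W_av^2+v^3).$$
At each $Y$ this map is Lipschitz from $L^6$ to $L^2$, with constant $\lesssim M\varepsilon^2$.

Let $\mathcal Y\subset\mathcal X$ consist of the symmetric functions that are continuous in $L^6$ and have finite norm $\sup_Ye^{-\gamma|Y|/2}\|v\|_6$. By (18) and (19), $G\mathcal N$ has Lipschitz constant $\lesssim M\varepsilon^2$ on $\mathcal Y$, and $\mathcal K:\mathcal X\to\mathcal Y$ is uniformly bounded. By Lemma 2,
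$$(1-\mathcal K)^{-1}=1+\mathcal K(1-\mathcal K)^{-1}$$
is then uniformly bounded on $\mathcal Y$. The contraction principle gives a solution of
$$v=G_\eta(3W_a^2v+R)+G\mathcal N(v),\qquad \|v\|_{\mathcal Y}\lesssim\varepsilon^2 .\tag{22}$$

It remains to show that the cutoff is never active. The amplitudes of (22) satisfy (17) with $F=\chi v^3+g$, where
$$g=3W_a^2v+R+3\chi W_av^2,\qquad \|g\|_2\lesssim\varepsilon^2e^{-\gamma|Y|/2},\qquad\|\chi v^3\|_2\le8M^3\varepsilon^6 .$$
Hence (19) yields
$$\sup_Y|A^h|+|A^c(0)|\lesssim\varepsilon^2 .$$

For large $M$ we thus have $\|v(0)\|_6<M\varepsilon^2$. Let $[0,Y_1)$ be the maximal interval on which $\|v\|_6<M\varepsilon^2$. There $\chi=1$ and Lemma 3 applies. Integrate it, use (21), and drop the nonnegative term $\|v(Y)\|_4^4$. This gives
$$|A(Y)|^2\lesssim\varepsilon^4+\varepsilon^2\sup_{[0,Y]}|A|,\qquad 0\le Y<Y_1 .$$
So $|A|\lesssim\varepsilon^2$ on $[0,Y_1)$, with a constant independent of $M$. By (18), $\|v\|_6\le M\varepsilon^2/2$ there once $M$ is large enough. Consequently $Y_1=\infty$. Symmetry covers $Y<0$, so $v$ solves (13) on the whole line, and
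$$\sup_Y|A(Y)|\lesssim\varepsilon^2 .\tag{23}$$

Finally, fix $\varepsilon$. By (16), both solution operators gain one derivative in $s$, and (23) bounds $v$ in $H^1$ of the period. The spaces $H^j$, $j\geq1$, are algebras. Induction in (22) therefore places $v$ in every $H^j$, with at most polynomial growth in $Y$. Eq. (17) then gives smoothness in $Y$.

Setting $u_1=\varepsilon(W_a-W_0)$ and $u_2=\varepsilon v$, and using Lemma 1, (18) and (23), we have proved the main result.

**Theorem 1.** *Let $N\ge1$, let $\mu_1,\dots,\mu_N,\Delta$ satisfy (7), and let $I\subset(0,1)$ be a compact interval. For all sufficiently small $\varepsilon$ and all $k\in I$ satisfying (10), Eq. (3) has a real smooth solution*
$$u=u_0+u_1+u_2$$
*on $\mathbb R^2$, where $u_0$ is the $N$-component pulse (8). At fixed $y=z-ct$, each term changes sign after the time $T=2\pi/(d\varepsilon^2\Delta)$. Moreover, for all $y$ and $t$,*
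$$|u_1|+|\partial_zu_1|\lesssim\varepsilon^2e^{-\gamma\varepsilon|y|},\qquad |u_2|\lesssim\varepsilon^3|\ln\varepsilon|^{1/2},$$
*and, at each fixed $y$,*
$$\frac1T\int_0^T\big(u_2^2+(\partial_zu_2)^2\big)\,dt\lesssim\varepsilon^6 .$$
*In particular, $\sup_{z,t}|u-u_0|\lesssim\varepsilon^2$.*

## IV. Breather of finite energy

Truncating the tails gives long-lived pulses of finite energy. A similar step in Ref. [9] uses finite propagation speed, which we replace by a weighted estimate and energy conservation.

Eq. (3) can be written as
$$u_t=\mathcal J*(u+u^3),\qquad\mathcal J(z)=\tfrac12\operatorname{sgn}(z)e^{-|z|}.$$
The bounded solution of Theorem 1 satisfies this form too. It is an ordinary differential equation in $H^1(\mathbb R)$ that conserves $\|u\|_{H^1}^2=\int(u^2+u_z^2)\,dz$, so its $H^1$ solutions are global [16]. From (8) and the conservation of $\int|q|^2dY$,
$$\|u_0(t)\|_{H^1}^2=2\alpha^2(1+k^2)\,\varepsilon\int|q|^2dY+O(\varepsilon^2),\tag{24}$$
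uniformly in $t$. The pulse thus has norm of order $\varepsilon^{1/2}$.

**Theorem 2.** *Under the assumptions of Theorem 1, let $\varepsilon^{-2}\le L\le\varepsilon^{-5}$. There is a solution $\tilde u\in C(\mathbb R;H^1)$ of Eq. (3) such that, for all $|t|\le L$,*
$$\|\tilde u(t)-u_0(t)\|_{H^1}\lesssim\varepsilon+\varepsilon^3L^{1/2},\qquad\sup_{|z-ct|\le L}|\tilde u-u_0|\lesssim\varepsilon^2 .$$
*The relative error in energy norm therefore tends to zero when $L=o(\varepsilon^{-5})$.*

*Proof.* Let $\ell$ be a large fixed multiple of $L$. By Theorem 1 and Fubini's theorem, there is $t_0\in[0,T]$ with
$$\|u_2(t_0)\|^2_{H^1(|y|\le2\ell)}\lesssim\varepsilon^6\ell .$$
Prescribe $\tilde u(t_0)=\chi(|y|/\ell)\,u(t_0)$. Then
$$\|\tilde u(t_0)-u_0(t_0)\|_{H^1}^2\lesssim\varepsilon^3+\varepsilon^6L .\tag{25}$$
Conservation of the norm gives $|\tilde u|\le1$ for all times if $\varepsilon$ is small. Also $|u|\le1$.

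The difference $f=\tilde u-u$ obeys $|f_t|\le4|\mathcal J|*|f|$. At $t=t_0$ it is bounded by $1$ and vanishes for $|z-ct_0|\le\ell$. Since $\int|\mathcal J|e^{|z|/2}dz=2$, Gronwall's inequality in the weighted supremum norm gives
$$|f(z,t)|\le\exp\left(8|t-t_0|+\tfrac12|z-ct_0|-\tfrac12\ell\right).$$
We have $t_0\le T\lesssim L$. If $\ell/L$ is large enough, it follows that $|f|\le e^{-L}$ for $|t|\le L$ and $|z-ct|\le L$. This proves the second estimate.

Outside this region, $u_0$ and its derivatives are exponentially small in $1/\varepsilon$. Also $\int(|u_0|+|\partial_z^2u_0|)\,dz\lesssim1$. Hence, for $|t|\leq L$ and for $t=t_0$,
$$(\tilde u-u_0,u_0)_{H^1}=\int(\tilde u-u_0)(u_0-\partial_z^2u_0)\,dz=O(\varepsilon^2).$$
Now use the identity
$$\|\tilde u-u_0\|_{H^1}^2=\|\tilde u\|_{H^1}^2-\|u_0\|_{H^1}^2-2(\tilde u-u_0,u_0)_{H^1}.$$
By conservation and (24), its right side differs from its value at $t_0$ by $O(\varepsilon^2)$. Together with (25), this proves the first estimate. ∎

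## V. Conclusion

The regularized MBBM equation has exact breathers with small tails and any number of components. They reproduce the pulse (8) for all time, and their finite-energy truncations follow it through $o(\varepsilon^{-3})$ beats. The case $N=2$ gives a rigorous breather with sum and difference frequencies, with the explicit profile (9).

This profile differs from the one in Ref. [1], where two carriers $\kappa_\pm=k\pm Q_{\pm1}>0$ share a single sech envelope. That formula cannot hold in its stated regime. In the notation of Ref. [1], it requires
$$k_\pm=\frac{V_0-v_\pm}{2p_\pm},\qquad v_\pm=C-3\beta\kappa_\pm^2,\qquad p_\pm=-3\beta\kappa_\pm .$$
Eliminating $V_0$ gives
$$(Q_{+1}+Q_{-1})(\kappa_++\kappa_-)=2(\kappa_-k_--\kappa_+k_+).$$
Thus $Q_{+1}+Q_{-1}\le2\max|k_\pm|$, contrary to the assumption $|k_\pm|\ll Q_{\pm1}$ made there. In (9) the two components have the same wavenumber, and hence the same group velocity. They differ in frequency and in envelope.

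We have not proved that the tails are nonzero or that their order $\varepsilon^3$ is optimal. Theorem 2 concerns specially prepared data and is not a stability statement. Carriers with $k\ge1$ are not covered.

## Appendix

In (6), $K$ is a positive definite Gram matrix, also for distinct complex $\mu_j$ with positive real parts. So $H=K+EK\bar E$ is Hermitian and $H\ge K$. This shows that $q$ is smooth and decays exponentially, with its derivatives, as $Y\to-\infty$.

The reflection $(Y,s)\to(-Y,-s)$ replaces $E$ by $E^{-1}$, and so replaces $q$ by $\mathbf 1^T\bar EH^{-1}\mathbf 1=\bar q$. By (7), the shift $s\to s+2\pi/\Delta$ multiplies $E$ and $q$ by $e^{2\pi i\mu_1^2/\Delta}$. Hence $q\in\mathcal E$.

The first lemma is a time-periodic version of Kodama's first-order normal form [11].

**Lemma A1.** The space $\mathcal L\mathcal E$ contains $iq^2\bar q_Y$, $i|q|^2q_Y$ and $iq_{YYY}$.

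*Proof.* Let
$$\phi=\tfrac12\int\operatorname{sgn}(Y-Y')|q(Y',s)|^2dY'.$$
Eq. (5) gives $\phi_Y=|q|^2$ and $\phi_s=i(\bar qq_Y-q\bar q_Y)$. Both $iq_Y$ and $i\phi q$ belong to $\mathcal E$. Using $\mathcal Lq_Y=\mathcal L(iq)=0$, we find
$$\mathcal L(iq_Y)=4iq^2\bar q_Y,\qquad\mathcal L(i\phi q)=-2i|q|^2q_Y-2iq^2\bar q_Y .$$

For the third function we use the Hirota equation
$$iq_s+q_{YY}+2|q|^2q+i\tau(q_{YYY}+6|q|^2q_Y)=0 .$$
Its $N$-soliton solution [17] is (6), with complex $\mu_j$ and with exponents $\mu_jY+(i\mu_j^2-\tau\mu_j^3)s$. For small real $\tau$, choose $\mu_j(\tau)$ near $\mu_j$ such that
$$\mu_j(\tau)^2+i\tau\mu_j(\tau)^3=\mu_j^2 .$$
The exponents become $\mu_j(\tau)Y+i\mu_j^2s$. The argument above then shows that this solution $q^\tau$ and its derivative in $\tau$ lie in $\mathcal E$. Differentiating the equation at $\tau=0$ gives
$$\mathcal L(\partial_\tau q^\tau)=i(q_{YYY}+6|q|^2q_Y).\qquad∎$$

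**Lemma A2.** If $B\in\mathcal E$ and $\mathcal LB=0$, then $B=0$.

*Proof.* We use the Zakharov-Shabat problem [13]
$$\psi_Y=\begin{pmatrix}-i\zeta&q\\-\bar q&i\zeta\end{pmatrix}\psi .$$
Its data are the reflection coefficient $\mathfrak r(\zeta)$, the eigenvalues $\zeta_j$ in the upper half-plane, and the ratios $\mathfrak b_j$ of the left and right Jost solutions at $\zeta_j$. For the potential (6), $\mathfrak r=0$, the eigenvalues $\zeta_j=i\mu_j/2$ are simple, and there are no real spectral singularities. The data of $q+\tau B$ are therefore smooth in the real parameter $\tau$. A dot denotes the derivative at $\tau=0$.

The function $q+\tau B$ solves Eq. (5) up to $O(\tau^2)$. The linearized evolution of the data is thus
$$\dot{\mathfrak r}(\zeta,s)=e^{4i\zeta^2s}\dot{\mathfrak r}(\zeta,0),\qquad \dot\zeta_j=\text{const},\qquad \frac d{ds}\frac{\dot{\mathfrak b}_j}{\mathfrak b_j}=8i\zeta_j\dot\zeta_j .$$
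The shift $s\to s+2\pi/\Delta$ multiplies $q+\tau B$ by a phase independent of $\tau$. It multiplies $\mathfrak r$ and $\mathfrak b_j$ by the inverse phase. Hence $\dot{\mathfrak r}$ vanishes outside a discrete set of $\zeta$, and then everywhere by continuity. Also $\dot{\mathfrak b}_j/\mathfrak b_j$ is periodic, which forces $\dot\zeta_j=0$.

At $s=0$ the potential $q+\tau B$ is unchanged by reflection in $Y$ combined with conjugation. The map
$$(\psi_1,\psi_2)(Y)\mapsto(\psi_2,\psi_1)(-Y)$$
therefore preserves the spectral problem and exchanges the two Jost solutions. Thus $\mathfrak b_j^2=1$ for all small $\tau$, and $\dot{\mathfrak b}_j=0$.

All scattering data are now stationary at $s=0$. Completeness of the squared eigenfunctions [12] says that such a variation of the potential is zero. This can also be seen directly. By the trace formula, the transmission coefficient is stationary as well. The normalized Jost matrix $\mathfrak m(Y,\zeta)$, which has determinant one and tends to the identity as $\zeta\to\infty$, then has stationary jump and residue conditions. So $\dot{\mathfrak m}\mathfrak m^{-1}$ is entire and vanishes at infinity. Liouville's theorem gives $\dot{\mathfrak m}=0$, and the spectral problem gives $B(\cdot,0)=0$.

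Uniqueness for the initial-value problem $\mathcal LB=0$ completes the proof. ∎
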